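\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{prob*}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sq}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{The Isomorphism Problem for periagroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
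Periagroups are a common generalisation of Coxeter groups and graph products. We classify them up to isomorphism, allowing arbitrary vertex groups subject to a normalisation. Two periagroups are isomorphic precisely when, after finitely many twists and regluings of their diagrams, the vertex groups can be paired off so that two associated Coxeter groups are isomorphic. Regluings occur only in the presence of infinite cyclic vertex groups, and they cannot be dispensed with.

Consequently, the Isomorphism Problem for periagroups reduces algorithmically to that for their vertex groups. We also show that the automorphism group is finitely generated whenever the vertex groups, their centres and their automorphism groups are.
\end{abstract}

\maketitle

\section{Introduction}

Coxeter groups and graph products are two classical ways of assembling a group from a finite graph. Genevois showed that they are instances of a single construction, which he named \emph{periagroups} \cite{Gen22}. These are the groups generated by rotations of a graph, in the same sense that Coxeter groups are the groups generated by reflections.

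By a \emph{diagram} we mean a finite simplicial graph $\Gamma$ whose edges are labelled by integers $m\geq 2$, and whose vertices $v$ carry nontrivial groups $G_v$ and are declared \emph{thin} or \emph{thick}. Thin vertices carry groups of order $2$, and edges meeting a thick vertex have label $2$. The periagroup $\Pi(\Gamma)$ is the quotient of the free product of the $G_v$ in which groups joined by an edge labelled $2$ commute, and $(st)^m=1$ for thin generators $s,t$ joined by an edge labelled $m$. We obtain Coxeter groups when all vertices are thin, and graph products when all vertices are thick.

\begin{prob*}
When do two diagrams define isomorphic periagroups?
\end{prob*}

Both extreme cases have a long history. For Coxeter groups, work of Howlett--M\"uhlherr \cite{HM} and Marquis--M\"uhlherr \cite{MM} reduced the problem to a conjecture on the diagram twists of \cite{BMMN}. Fioravanti recently proved that conjecture, and deduced that the Isomorphism Problem for Coxeter groups is decidable and that their automorphism groups are finitely generated \cite{Fio}. For graph products, early uniqueness theorems for cyclic or finite vertex groups are due to Droms, Green and Radcliffe \cite{Dro,Gre,Rad}. Arbitrary vertex groups were treated under restrictions on the graph in \cite{GM,Gen18,EH24}. Recently Escalier and Horbez \cite{EH26} carried this much further, obtaining in particular generating sets for automorphism groups that extend those of Laurence \cite{Lau} and Fouxe-Rabinovitch \cite{FR}.

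The mixed case does not follow by putting these results together. A thick vertex may commute with any part of the Coxeter diagram, so $\Pi(\Gamma)$ is usually not a graph product of Coxeter groups and vertex groups. Moreover, an isomorphism has no visible reason to respect the division into thin and thick vertices. The purpose of this article is to settle the mixed case.

Some normalisation is needed, since a vertex group could itself be a periagroup. Two vertices \emph{commute} if they are joined by an edge labelled $2$. For $K\sq\Gamma$, let $K^\perp$ be the set of vertices outside $K$ that commute with all of $K$. Each subset of $\Gamma$ is the union of its \emph{factors}: the parts of its finest partition into mutually commuting sets. It is \emph{irreducible} if it has one factor, and \emph{spherical} if every factor is either a thick vertex or a thin set generating a finite group. Links and stars are taken in the graph $\Gamma$. A diagram is \emph{reduced} if the following hold.
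\begin{enumerate}
\item[(R1)] No thick vertex group has a direct factor that is of order $2$, or is the periagroup of an irreducible non-spherical diagram. In particular, no thick vertex group is a nontrivial free product.
\item[(R2)] Distinct thick vertices have distinct stars.
\item[(R3)] Every irreducible spherical set $K$ with $|K|\geq 2$ has a neighbour outside $K\cup K^\perp$.
\end{enumerate}
A failure of these conditions suggests its own remedy: decompose a vertex group, or merge some vertices. This leads to a reduced diagram whenever the vertex groups are finitely generated and the ranks of their free abelian subgroups are bounded (Proposition~\ref{prop:reduced}). We do not claim that a reduced diagram exists for all vertex groups.

There are two moves that change a diagram without changing its group. For the first, let $K\sq\Gamma$ be irreducible and spherical. Let $g$ be the longest element $w_K$ if $K$ is thin, and any element of the vertex group if $K$ is a thick vertex. Let $Y\sq\Gamma\sm K$ be a set all of whose neighbours lie in $Y\cup K\cup K^\perp$. A \emph{twist} conjugates the vertex groups in $Y$ by $g$. This covers the twists of \cite{BMMN} and the partial conjugations of \cite{GM}. The second move, a \emph{regluing}, cuts $\Gamma$ along the link of an infinite cyclic vertex and reattaches the pieces by certain permutations. It is defined in Section~\ref{sub:regluing}.

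Finally, let $\Delta_p$ be the Coxeter group of a triangle with all labels equal to $p$. Two diagrams are \emph{Coxeter-equivalent} if there is a bijection $u\mapsto u'$ between their thick vertices such that $G_u\cong G_{u'}$, and such that replacing both $G_u$ and $G_{u'}$ by $\Delta_{p_u}$, for all $u$, produces two isomorphic Coxeter groups. Here the $p_u\geq 5$ are distinct primes that do not divide the order of any finite group generated by thin vertices of either diagram. We will see that their choice is immaterial.

\begin{thmintro}\label{thm:main}
Two reduced diagrams define isomorphic periagroups if and only if they become Coxeter-equivalent after finitely many twists and regluings.

If no vertex group is infinite cyclic, this happens if and only if the two diagrams are already Coxeter-equivalent.
\end{thmintro}

No finiteness assumption on the vertex groups is made here. Regluings are a feature of the mixed case, and Example~\ref{ex:regluing} shows that the theorem fails without them. Using the solution of the Isomorphism Problem for Coxeter groups \cite{Fio}, we obtain:

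\begin{corintro}\label{cor:algorithm}
Let $\mathcal K$ be a class of finitely presented groups that contains $\Z$ and has decidable Isomorphism Problem. Then isomorphism is decidable for periagroups given by reduced diagrams with thick vertex groups in $\mathcal K$. In particular, it is decidable for all periagroups whose vertex groups are finite or finitely generated nilpotent.
\end{corintro}

The proof describes all isomorphisms, and so it also yields the following.

\begin{thmintro}\label{thm:aut}
Let $\Gamma$ be a reduced diagram such that $G_u$, $Z(G_u)$ and $\Aut(G_u)$ are finitely generated for every thick vertex $u$. Then $\Aut(\Pi(\Gamma))$ is finitely generated. In particular, every periagroup with virtually polycyclic vertex groups has finitely generated automorphism group.
\end{thmintro}

The Coxeter cases of Corollary~\ref{cor:algorithm} and Theorem~\ref{thm:aut} are the two results of \cite{Fio} quoted above. We use them and do not reprove them. Theorem~\ref{thm:main} does not depend on them.

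\section{Terminology and outline of the proof}

A \emph{basis} of a group $\Pi$ is a family of subgroups $\cA=(A_v)_{v\in\Gamma}$, forming the vertex groups of a diagram $\Gamma$, such that the inclusions induce an isomorphism $\Pi(\Gamma)\to\Pi$. An isomorphism between periagroups thus amounts to two bases of one group.

For $J\sq\Gamma$, write $A_J$ for the subgroup generated by the $A_v$ with $v\in J$. Its conjugates are the \emph{$\cA$--parabolic} subgroups, and they are \emph{spherical} if $J$ is. For a thick vertex $u$, the \emph{link subgroup} is $L_u=L_u^{\cA}:=A_{\lk(u)}$, and $r_u=r_u^{\cA}\colon\Pi\to A_u$ is the retraction killing all other vertex groups. We write $N(\cdot)$ and $C(\cdot)$ for normalisers and centralisers in $\Pi$.

A \emph{transvection} at a thick vertex $u$ is an automorphism of one of the following forms, fixing all vertex groups that are not mentioned.
\begin{enumerate}
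\item[(T1)] It maps $a\mapsto a\,z(a)$ on $A_u$, for a homomorphism $z\colon A_u\to Z(L_u)$.
\item[(T2)] It maps $a\mapsto a\,f(a)$ on $A_v$ for each $v\in\lk(u)$, for a homomorphism $f\colon L_u\to Z(A_u)$ that is trivial on every $A_v$ with $\st(v)\not\sq\st(u)$.
\end{enumerate}
A transvection takes $\cA$ to a basis with the same diagram.

\begin{defn}
Let $\cA,\cB$ be bases of $\Pi$. Thick vertices $u$ of $\cA$ and $w$ of $\cB$ are \emph{matched} if some element of $\Pi$ conjugates $A_u$ to $B_w$ and $L_u^{\cA}$ to $L_w^{\cB}$. The bases are \emph{aligned} if every thick vertex of either basis is matched.
\end{defn}

The retractions $r_u$ show that distinct thick vertex groups of a basis are never conjugate, so a vertex is matched with at most one other. The word \emph{unmatched} will only be applied to thick vertices. The proof of Theorem~\ref{thm:main} has two steps.

\smallskip
{\bf The first step.} We recognise the thick vertex groups of one basis inside the other.

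\begin{thm}\label{thm:one}
Any two reduced bases of a group become aligned after applying to each of them finitely many transvections, twists, regluings and conjugations.
\end{thm}

Call a thick vertex of either basis \emph{tame} if its group lies in a spherical parabolic subgroup for the other basis. The main difficulty is that vertex groups are arbitrary, so no fixed point theorem guarantees tameness. We prove that it can nevertheless fail only for $\Z$. The reason is that a wall cutting essentially through a freely indecomposable vertex group has its rotations in the normaliser of that group, and this forces a direct factor forbidden by (R1). Tame vertices are then matched by transvections, and the remaining copies of $\Z$ by regluings.

\smallskip
{\bf The second step.} We show that aligned bases are insensitive to the choice of thick vertex groups, which can therefore be traded for triangle groups.

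\begin{thm}\label{thm:two}
Two diagrams, reduced or not, are the diagrams of aligned bases of some group if and only if they are Coxeter-equivalent.
\end{thm}

{\bf Conclusion.} The two steps give the classification at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Twists and regluings take bases to bases, while transvections and conjugations do not alter the diagram. So the first assertion follows from Theorems~\ref{thm:one} and~\ref{thm:two}. Without infinite cyclic vertex groups there are no regluings. Since a twist takes a basis to an aligned one (Section~\ref{sub:slides}), the second assertion follows too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
Twists and regluings preserve the vertex set and introduce no new labels, and their effect on diagrams is computable (Section~\ref{sub:regluing}). We can thus list the finitely many diagrams reachable from each input. Coxeter-equivalence is decidable by the hypothesis on $\mathcal K$ and \cite{Fio}.

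For finite or finitely generated nilpotent vertex groups, Proposition~\ref{prop:reduced} computes a reduced diagram. Its vertex groups are virtually polycyclic, so their isomorphism is decidable \cite{Seg}.
\end{proof}

Section~\ref{sec:ribbons} contains background and the definition of regluings. Section~\ref{sec:splittings} shows that twists make splittings over link subgroups visible in the diagram. Tameness is established in Section~\ref{sec:tame}, and Theorems~\ref{thm:one} and~\ref{thm:two} in Sections~\ref{sec:alignment} and~\ref{sec:substitution}. Appendix~\ref{app} treats the existence of reduced diagrams and Theorem~\ref{thm:aut}.

\section{Walls and ribbons}\label{sec:ribbons}

Throughout this section, $\cA$ is an arbitrary basis of $\Pi$, with diagram $\Gamma$.

\subsection{The building}

The subgroup $A_J$ is the periagroup of the subdiagram spanned by $J$, and $A_I\cap A_J=A_{I\cap J}$ \cite{Gen22}. Regard $\Pi$ as a chamber system whose $v$--panels are the cosets $gA_v$. It is simply $2$--connected because all relations are supported in rank $2$. Its residues of rank $2$ are generalised polygons, and its spherical residues are products of panels and finite Coxeter complexes. By Tits' local criterion \cite[Theorem~4.9]{Ron} it is a building, whose Weyl group is obtained by declaring all vertices thin. Its residues are the cosets $gA_J$, and $\Pi$ acts simply transitively on chambers. The order complex $\Sigma$ of the poset of spherical residues has a complete invariant CAT(0) metric \cite[Chapter~18]{Dav}.

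A \emph{rotation group} is a conjugate $R$ of a vertex group. Its \emph{wall} is the set of panels with stabiliser $R$, and the union of these is the \emph{carrier}. Walls are the hyperplanes of \cite{Gen22}, and we use the following basic facts about them. A wall divides the chambers into convex \emph{sectors}, which $R$ permutes simply transitively. A minimal gallery crosses exactly the walls that separate its ends, once each. A wall cutting a residue does not separate any chamber from its projection to that residue.

Two distinct walls \emph{cross} if they cut a common spherical residue. In that case their rotation groups commute or generate a finite group. Otherwise the carrier of each lies in one sector of the other.

For each thick vertex $u$, we have a splitting
\begin{equation}\label{eq:amalgam}
\Pi=A_{\Gamma\sm\{u\}}\ast_{L_u}(L_u\times A_u).
\end{equation}
We denote its Bass--Serre tree by $T_u$. Its edges correspond to the sectors of the walls whose rotation group is conjugate to $A_u$.

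\subsection{Parabolic subgroups}

Let $E\sq\Gamma$ and $v\notin E$, and suppose that the factor $K$ of $E\cup\{v\}$ containing $v$ is spherical. The corresponding \emph{elementary ribbons} are the elements of $A_v$ if $v$ is thick, and the element $w_Kw_{K\sm\{v\}}$ if $v$ is thin. Such an element conjugates the vertex groups of $E$ to those of another subset $E'\sq\Gamma$. A \emph{ribbon} from $E$ to $E'$ is a composable product of elementary ribbons. Ribbons form a groupoid, and we write $D_J$ for the group of ribbons from $J$ to $J$.

\begin{lem}\label{lem:ribbon}
Let $g$ be a shortest element of $A_IgA_E$. Then $g$ is a ribbon from some $E_0\sq E$ to a subset of $I$, and $A_I\cap gA_Eg^{-1}=gA_{E_0}g^{-1}$.
\end{lem}
\begin{proof}
The Weyl distance $\delta$ from $1$ to $g$ is shortest in its double coset. Set $E_0:=E\cap\delta^{-1}I\delta$. The projection of the residue $A_I$ to the residue $gA_E$ is $gA_{E_0}$ \cite[Section~5.3]{AB}. It is preserved by $A_I\cap gA_Eg^{-1}$, which therefore lies in $gA_{E_0}g^{-1}$.

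Since $\delta$ takes the simple roots of $E_0$ to simple roots, Deodhar's theorem \cite[Proposition~5.5]{Deo} writes it as a length-additive product of elementary ribbons of the Weyl group. Cut a minimal gallery of the corresponding type from $1$ to $g$ into pieces accordingly. This exhibits $g$ as a ribbon from $E_0$ to a subset of $I$, and gives the reverse inclusion.
\end{proof}

\begin{cor}\label{cor:parabolic}
\leavevmode
\begin{enumerate}
\item The intersection of two parabolic subgroups is parabolic. A parabolic subgroup contained in $A_I$ is conjugate within $A_I$ to some $A_{I'}$ with $I'\sq I$.
\item If $gA_Eg^{-1}\leq A_I$, then $A_Ig$ contains a ribbon from $E$ to a subset of $I$. In particular, no parabolic subgroup is conjugate to a proper subgroup of itself.
\item Every subgroup $H$ lies in a smallest parabolic subgroup, its \emph{closure}. This is also the closure of a finitely generated subgroup of $H$. It is spherical if $H$ is finite.
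\item We have $N(A_J)=A_J\rtimes D_J$, and $D_J$ centralises all thick and all non-spherical factors of $J$. For a thick vertex $u$, we have $N(A_u)=A_u\times L_u$, and so $L_u=N(A_u)\cap\ker r_u$.
\item If $v\notin J$ and $A_v$ normalises $A_J$, then $v\in J^\perp$.
\end{enumerate}
\end{cor}
\begin{proof}
Items~(1) and~(2) follow from Lemma~\ref{lem:ribbon}. They bound the length of chains of parabolic subgroups. This gives Item~(3), as finite groups fix a point of $\Sigma$.

In Item~(4), only $A_J\cap D_J=1$ needs comment. The chambers projecting to $1$ in the residue $A_E$ form an intersection of sectors, one for each wall cutting $A_E$. An elementary ribbon $g$ from $E$ to $E'$ is shortest in $A_{E'}g$, so it takes this set to the analogous set for $E'$. Hence so does every ribbon, and an element of $A_J\cap D_J$ must be trivial.

For Item~(5), note that $A_v$ normalises $A_J\cap A_{\{v,v'\}}=A_{v'}$ for each $v'\in J$. In a dihedral group or a free product, this forces $v$ and $v'$ to commute.
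\end{proof}

\begin{lem}\label{lem:centraliser}
Let $u$ be thick and let $g\in(A_u\times L_u)\sm L_u$. Then the closure of $g$ contains $A_u$. Moreover, $N(A_u)$ contains $C(g)$ and every finite subgroup containing $g$.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:parabolic}(1), the closure of $g$ has the form $A_u\times Q$ with $Q\leq L_u$. It is normalised by $C(g)$ and contains no other conjugate of $A_u$, so $C(g)\leq N(A_u)$. A finite subgroup containing $g$ lies in a spherical parabolic subgroup containing $A_u$, and there $A_u$ is a direct factor.
\end{proof}

\begin{lem}\label{lem:indecomposable}
Suppose that $\Gamma$ is irreducible and non-spherical. Then $\Pi$ is not generated by two nontrivial commuting subgroups; in particular, it has trivial centre. If $\Pi$ is a direct factor of a group $X\times Y$, then one of $X,Y$ centralises $\Pi$ and the other has a direct factor isomorphic to $\Pi$.
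\end{lem}
\begin{proof}
Infinite irreducible Coxeter groups are centreless and directly indecomposable \cite{Par}, so suppose that there is a thick vertex $u$. Let $\Pi=XY$ with $[X,Y]=1$, and write a nontrivial element of $A_u$ as $xy$. Both $x$ and $y$ commute with it and so lie in $N(A_u)$. Say $x\notin L_u$. Then $Y\leq C(x)\leq N(A_u)\neq\Pi$. The closure of $Y$ is thus a proper normal parabolic subgroup, which is trivial by Corollary~\ref{cor:parabolic}(5).

For the last statement, write $X\times Y=\Pi\times Q$. One of $X,Y$ projects trivially to $\Pi$, say $Y\leq Q$. Then $X\cong\Pi\times Q/Y$.
\end{proof}

It follows that the centre of any parabolic subgroup has spherical closure.

\begin{lem}\label{lem:elliptic}
Let $H\leq\Pi$ contain no element that is loxodromic in some $T_u$. Then the closure of $H$ is conjugate to $A_C\times A_K$, where $C$ is a set of pairwise commuting thick vertices and $K\sq C^\perp$ is thin.
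\end{lem}
\begin{proof}
Finitely generated subgroups of $H$ fix a vertex of $T_u$. Vertex stabilisers are parabolic, so the closure of $H$ fixes a vertex too. We can assume that this closure is $A_J$. If $u\in J$, the only vertex fixed by $A_u$ has stabiliser $A_u\times L_u$, so $J\sq\st(u)$.
\end{proof}

\subsection{Slides}\label{sub:slides}

Let $Y,E\sq\Gamma$ be disjoint, with all neighbours of $Y$ in $Y\cup E$. Then $\Pi=A_{\Gamma\sm Y}\ast_{A_E}A_{Y\cup E}$. If $g\in A_{\Gamma\sm Y}$ conjugates the vertex groups of $E$ to vertex groups of $\Gamma\sm Y$, then conjugating those of $Y$ by $g$ gives a new basis. In particular, twists take bases to bases.

When $g$ is a ribbon of the subdiagram $\Gamma\sm Y$ starting at $E$, we speak of \emph{sliding} $Y$ along $g$. A slide is a composition of twists. Indeed, to slide along $w_Kw_{K\sm\{v\}}$, we twist over each factor of $K\sm\{v\}$ and then over $K$.

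A twist preserves the conjugacy class of each vertex group, and hence each subgroup $\ker r_u$. By Corollary~\ref{cor:parabolic}(4), the new basis is aligned with the old one.

\subsection{Regluings}\label{sub:regluing}

Let $X$ be a nonempty set of thick vertices with infinite cyclic groups, all having the same link $J$. We identify each $x\in X$ with a generator, and set $L:=A_J$. The \emph{blocks} $\Gamma_1,\dots,\Gamma_m$ are the unions of $J$ with a connected component of $\Gamma\sm(J\cup X)$.

The group $\Pi$ splits as a graph of groups with a central vertex group $L$, a loop for each $x\in X$, and an edge to each $A_{\Gamma_j}$, all edge groups being $L$. We call its Bass--Serre tree the \emph{star tree}. The group $D:=D_J\cong N(L)/L$ acts with trivial edge stabilisers on the subtree fixed by $L$. This gives
\[ D=F(X)\ast D_1\ast\dots\ast D_m, \qquad D_j:=D\cap A_{\Gamma_j}. \]
Let $\theta\colon D\to\mathrm{Sym}(J)$ record how ribbons permute the vertex groups of $J$. Only the union $J_0$ of the thin spherical factors of $J$ is moved, and $\theta(d)$ determines the action of $d$ on $L$.

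A \emph{configuration} is a tuple $(n_1,\dots,n_m;(\xi_x)_{x\in X})$ of elements of $D$ obtained from $(1,\dots,1;(x)_{x\in X})$ by finitely many of the following operations:
\begin{itemize}
\item left-multiply $n_j$ by some $\xi_x$, or by an element of some $n_iD_in_i^{-1}$;
\item invert $\xi_x$, or right-multiply it by some $\xi_{x'}$ with $x'\neq x$, or by an element of some $n_iD_in_i^{-1}$.
\end{itemize}
A configuration defines an automorphism of $D$, which maps $x\mapsto\xi_x$ and conjugates $D_j$ by $n_j$. By Fouxe-Rabinovitch's theorem \cite{FR}, every automorphism of $D$ that restricts to a conjugation on each $D_j$ arises in this way.\footnote{The theorem is usually stated for freely indecomposable factors other than $\Z$. To reduce to that case, replace each $D_j$ by $D_j\times\Z/2\Z$, extend the automorphism using the same conjugators, and kill the new factors afterwards.}

The group $\Pi$ is obtained from $N(L)$ by amalgamating each $A_{\Gamma_j}$ over $L\rtimes D_j$. Hence, for every configuration, $\Pi$ is the amalgam over $L$ of the groups $L\rtimes\langle\xi_x\rangle$ and $n_jA_{\Gamma_j}n_j^{-1}$.

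\begin{defn}
A configuration is \emph{closed} if each $\xi_x$ acts on $L$ as conjugation by some element $k_x$ of the finite group $A_{J_0}$. The associated \emph{regluing} replaces each $x\in X$ by $\xi_xk_x^{-1}$, and conjugates the vertex groups of $\Gamma_j\sm J$ by $n_j$.
\end{defn}

By the previous paragraph, the result is a basis. Its diagram is obtained by reattaching $\Gamma_j\sm J$ to $J$ through the permutation $\theta(n_j)$. The possible diagrams are computable. Indeed, one finds $\theta(D_j)$ by a finite search through the injections $J\to\Gamma_j$ induced by ribbons, and then runs the above operations in the finite group $\mathrm{Sym}(J)$.

A regluing preserves the conjugacy class of each link subgroup and, for $u\notin X$, that of the pair $(A_u,L_u)$. This is clear for $u\notin J$. For thick $u\in J$, the group $A_u$ is unchanged and all other new vertex groups lie in the old $\ker r_u$. So the new link subgroup is contained in the old one, and they are equal because both are complements to $A_u$ in $N(A_u)$.

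\begin{ex}\label{ex:regluing}
Take two blocks, each the Coxeter diagram of $\mathrm{Sym}(6)\times\mathrm{Sym}(4)$. In each, let $J=\{1,\dots,5\}$ consist of five pairwise commuting generators, so that $D_j\cong\mathrm{Sym}(3)\times\mathrm{Sym}(2)$ acts on $J$ as the stabiliser of a partition. Add one infinite cyclic vertex $x$ with link $J$. Let the first partition be $123|45$, and the second either $124|35$ or $145|23$. This gives two reduced diagrams.

In both cases $\theta(D_1)$ and $\theta(D_2)$ generate $\mathrm{Sym}(5)$. We can therefore make $\theta(\xi_x)$ any permutation, left-multiply $n_2$ by $\xi_x$, and, if the new partition is one of the two above, bring $\theta(\xi_x)$ back to the identity. So the two diagrams differ by a regluing.

They are not the diagrams of aligned bases. Otherwise, killing $x$ would give an isomorphism between the two amalgams of finite groups over $L$. It takes maximal finite subgroups to maximal finite subgroups, so up to conjugacy it takes $L$ to $L$. It then induces an isomorphism between the two groups $N(L)/L=D_1\ast D_2$, which up to conjugacy preserves the pair of factors. Thus $|\theta(D_1)\cap\theta(D_2)|$ would be the same in both cases, whereas it equals $2$ and $4$.
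\end{ex}

\section{Splittings}\label{sec:splittings}

Mihalik and Tschantz used Helly's property to dominate any splitting of a Coxeter group by one that is visible in the diagram \cite{MT}. We start from their construction. For splittings over link subgroups, we show that the remaining Stallings folds \cite{Sta} can all be performed by slides.

\begin{prop}\label{prop:visual}
Let $\cB$ be a basis with diagram $\Gamma$. Let $J\sq\Theta\sq\Gamma$ be such that every vertex of $\Theta$ adjacent to $\Gamma\sm\Theta$ lies in $J$. Let $\Pi$ act without inversions on a tree $T$, with each edge stabiliser conjugate to a link subgroup. Suppose that $B_J$ and all $B_v$ with $v\in\Theta$ are elliptic.

Then, after finitely many slides, there is a finite subtree $F\sq T$ with the following properties: it meets the fixed sets of $B_J$ and of all $B_v$ with $v\in\Theta$, it is a strict fundamental domain for $B_\Theta\curvearrowright B_\Theta F$, and the $B_\Theta$--stabiliser of each of its vertices and edges is of the form $B_I$ with $I\sq\Theta$. The slides preserve the subgroup $B_\Theta$, and they conjugate the part $J\cup(\Gamma\sm\Theta)$ as a whole by an element of $B_\Theta$.
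\end{prop}
\begin{proof}
Let $F$ be a finite subtree meeting the fixed set of each $B_v$ with $v\in\Theta$. For a vertex or edge $c$ of $F$, let $\Theta_c$ be the set of $v\in\Theta$ such that $B_v$ fixes $c$. Adjacent vertex groups commute or generate a finite group, so they have a common fixed point, and by Helly's property they have one in $F$. Likewise $J\sq\Theta_p$ for some vertex $p\in F$. It follows from the presentation that $B_\Theta$ is the fundamental group of the tree of groups $(B_{\Theta_c})_{c}$ over $F$.

Let $e$ be an edge of $F$ at a vertex $x$. Write $F=F^-\cup e\cup F^+$ with $x\in F^-$. Let $Y$ be the set of $v\in\Theta$ whose fixed set misses $F^-$, together with $\Gamma\sm\Theta$ if $p\in F^+$. All neighbours of $Y$ lie in $Y\cup\Theta_e$, and $Y$ is disjoint from $\Theta_x$. So we can slide $Y$ along any ribbon $g$ of $\Theta_x$ starting at $\Theta_e$, and replace $F$ by $F^-\cup g(e\cup F^+)$. All hypotheses persist, as slides preserve the conjugacy classes of link subgroups. The number of edges of $F$ does not increase. If it stays the same, none of the numbers $|\Theta_f|$, for $f$ an edge, decreases.

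Among the outcomes of such slides, choose one that minimises the number of edges of $F$ and then maximises $\sum_f|\Theta_f|$.

First, the $B_{\Theta_x}$--stabiliser $Q$ of $e$ equals $B_{\Theta_e}$. Indeed, $Q$ is parabolic, so $gQg^{-1}=B_I$ for some $I\sq\Theta_x$ and $g\in B_{\Theta_x}$. Since $B_{\Theta_e}\leq Q$, Corollary~\ref{cor:parabolic}(2) lets us take $g$ to be a ribbon from $\Theta_e$ to a subset of $I$. After sliding along $g$, all of $I$ fixes the edge $ge$. Maximality gives $|I|=|\Theta_e|$, as required.

Second, distinct edges $e,e'$ of $F$ at $x$ lie in distinct $B_{\Theta_x}$--orbits. Otherwise $ge=e'$ for some $g\in B_{\Theta_x}$. By the previous paragraph $g$ conjugates $B_{\Theta_e}$ to $B_{\Theta_{e'}}$, so we can take it to be a ribbon. Sliding along $g$ then reduces the number of edges.

Thus the map from the Bass--Serre tree of $(B_{\Theta_c})_c$ to $T$ is locally injective, and hence injective.
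\end{proof}

\section{Tameness}\label{sec:tame}

The goal of this section is the following rigidity statement.

\begin{thm}\label{thm:tame}
Let $\cA,\cB$ be bases of $\Pi$, with $\cB$ reduced. Every thick vertex group of $\cB$ that is not infinite cyclic has spherical $\cA$--closure.
\end{thm}

Suppose that $H=B_w$ is a counterexample. By Corollary~\ref{cor:parabolic}(3), $H$ is not locally finite. Set $L:=L_w^{\cB}$ and $N:=N(H)=H\times L$. All walls and residues below are those of $\cA$.

A wall with rotation group $R$ is \emph{good} if $R\leq N$, and \emph{active} if $R$ meets $N\sm L$. The stabiliser of a sector centralises the corresponding rotation group. So Lemma~\ref{lem:centraliser}, applied to $\cB$, gives:
\begin{itemize}
\item[$(\dagger)$] a wall is good if it crosses an active wall, or if one of its sectors is preserved by a nontrivial element of $H$.
\end{itemize}

Fix a chamber $o$. A wall is \emph{essential} if it has a sector $\sigma$ such that both $\sigma$ and its complement contain points of $Ho$ arbitrarily far from the carrier. This does not depend on $o$, so $N$ permutes the essential walls. A wall with finite $H$--orbit is not essential.

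\begin{lem}\label{lem:exist}
There is an essential wall.
\end{lem}
\begin{proof}
If an element of $H$ is loxodromic in some $T_u$, any edge of its axis provides the required sector. Otherwise, we can assume that the closure of $H$ is $A_C\times A_K$ as in Lemma~\ref{lem:elliptic}. Since it is not spherical, the projection of $H$ to the Coxeter group $A_K$ is infinite. Coxeter groups are virtually torsion-free, so this projection contains an element of infinite order. Its axis in the Davis complex of $A_K$ crosses some wall transversely. That wall is essential, by convexity of the distance to it.
\end{proof}

\begin{lem}\label{lem:good}
Every essential wall is good and active.
\end{lem}
\begin{proof}
A good wall that is not active is preserved by $H$, so it is not essential. It thus suffices to rule out an essential wall that is not good. Let $\sigma$ be a sector of such a wall as in the definition. By $(\dagger)$, the group $H$ acts freely on the orbit $H\sigma$. We will construct an action of $H$ on a tree in which an edge of the axis of a loxodromic element has trivial stabiliser. Then $H$ is $\Z$ or a nontrivial free product, a contradiction.

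Each chamber defines a function $H\sigma\to\{0,1\}$, recording which sectors contain it. Any two of these functions differ in finitely many places. Let $\mathcal V$ be the set of all functions that differ from them in finitely many places. No element of $\mathcal V$ is constant, because $\sigma$ and its complement both contain infinitely many points of $Ho$. So $H$ fixes no element of $\mathcal V$.

If the wall is thick, collapse all edges of the appropriate $T_u$ outside the orbit $H\sigma$. Vertices of the resulting tree define elements of $\mathcal V$, so $H$ acts on it with trivial edge stabilisers and no fixed point. This is the required action.

Suppose now that the wall is thin. The Almost Stability Theorem \cite[Theorem~III.1.1]{DD} says that an invariant almost-equality class of functions on an $H$--set with finite stabilisers is the vertex set of an $H$--tree with finite edge stabilisers. Let $T$ be such a tree with vertex set $\mathcal V$. As $H$ fixes no vertex and is not locally finite, some element of $H$ is loxodromic in $T$. It remains to get rid of the torsion in the edge stabilisers.

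Let $\Sigma_1\sq\Sigma$ be the full subcomplex spanned by the spherical residues that are cut by an active wall, and $\Sigma_0$ the one spanned by all others. Consider the simplicial map $\Sigma\to[0,1]$ sending $\Sigma_i$ to $i$. Since $\Sigma$ is simply connected, the graph dual to the preimage of $1/2$ is an $H$--tree $T'$. Its vertices are the components of $\Sigma_0$ and $\Sigma_1$, and each edge joins one of each kind.

The walls of the sectors in $H\sigma$ are thin and not good, so they are not active. By $(\dagger)$ they cross no active wall either. Thus they cut no residue of $\Sigma_1$, and all chambers in the residues of one component of $\Sigma_1$ define the same element of $\mathcal V$. So the stabiliser of this component fixes a vertex of $T$.

\smallskip
{\bf Claim.} \emph{The $H$--stabiliser of a component of $\Sigma_0$ is torsion-free.}

\smallskip\noindent
\emph{Proof of claim.} Suppose that it contains an element $h\neq 1$ of finite order, and let $c$ be a chamber of the component. No active wall separates $c$ from $hc$. The element $h$ preserves a spherical residue. If $c'$ is the projection of $c$ to this residue, then no active wall separates $c'$ from $hc'$.

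Following a minimal gallery from $c'$ to $hc'$, we write $h$ as a product of elements of rotation groups of inactive walls. Those belonging to thick walls are coordinates of $h$ in the stabiliser of the residue, so they commute with $h$. Each of the others generates a finite group together with $h$. By Lemma~\ref{lem:centraliser} they all lie in $N$, and by inactivity they all lie in $L$. Hence $h\in H\cap L=1$, a contradiction.\hfill$\blacksquare$

\smallskip
The edge stabilisers of $T'$ are elliptic in $T$. So we can equivariantly blow up each vertex of $T'$ coming from $\Sigma_0$ to a copy of $T$. The resulting tree has torsion-free edge stabilisers and maps equivariantly to $T$. An element that is loxodromic in $T$ has on its new axis an edge that this map does not collapse. The stabiliser of that edge is both finite and torsion-free, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
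Consider a wall that is not good. By Lemma~\ref{lem:good} and $(\dagger)$, it is not essential and it crosses no essential wall. Any of its sectors that contains the carrier of an essential wall also contains points of $Ho$ arbitrarily far from its own carrier. Hence the carriers of all essential walls lie in a single one of its sectors.

By Lemma~\ref{lem:exist}, after conjugating $\cA$ we can assume that the chamber $1$ lies in the carrier of an essential wall. Let $I$ be the set of vertices $v$ with $A_v\leq N$. For $v\notin I$, all essential carriers lie on the same side of the wall of $A_v$ as $1$. By $N$--invariance, they lie on the same side of the wall of $gA_vg^{-1}$ as $g$, for every $g\in A_I$. A minimal gallery from the residue $A_I$ to a chamber outside it starts by crossing one of these walls. So all essential carriers lie in the residue $A_I$.

Let $Q$ be the closure of the group generated by the rotation groups of essential walls. We have shown that $Q\leq A_I\leq N$, and $Q$ is normal in $N$. By Corollary~\ref{cor:parabolic}(4), $N$ permutes the finitely many walls belonging to spherical factors of $Q$, so these are not essential. Thus some non-spherical factor $Q_1$ of $Q$ contains the rotation group of an essential wall. In particular, $H$ does not centralise $Q_1$.

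Again by Corollary~\ref{cor:parabolic}(4), we have $Q_1\leq N\leq Q_1\times C(Q_1)$. So $Q_1$ is a direct factor of $N=H\times L$. By Lemma~\ref{lem:indecomposable}, $H$ has a direct factor isomorphic to $Q_1$. This contradicts (R1).
\end{proof}

\section{Alignment}\label{sec:alignment}

In this section we prove Theorem~\ref{thm:one}. Let $\cA,\cB$ be reduced bases of $\Pi$.

\subsection{Tame vertices}

\begin{prop}\label{prop:match}
Suppose that some unmatched vertex is tame. Then, after one transvection on each basis, a new pair of vertices is matched and all previously matched pairs remain so.
\end{prop}
\begin{proof}
Among the unmatched tame vertices of both bases, choose one whose group has maximal normaliser with respect to inclusion up to conjugacy. This is possible by Corollary~\ref{cor:parabolic}(2). Say that its group is $H=B_w$, and set $N:=N(H)=H\times L_w^{\cB}$. After conjugating $\cA$, the $\cA$--closure of $H$ is $P=A_C\times A_K$, where $C$ is thick and $A_K$ is a finite Coxeter group.

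\smallskip
{\bf Step 1.} \emph{We have $|C|\leq 1$ and $P\leq N$. Any $c\in C$ is unmatched and tame, with $N(A_c)=N$.}

\smallskip
Let $c\in C$. As $N$ normalises $P$, we have $N\leq N(A_c)$. If $c$ were matched with a vertex $v$, then $v\neq w$ and $H\leq N(A_c)\cap\ker r_v^{\cB}=L_c^{\cA}$, contradicting $c\in C$. If $A_c\not\cong\Z$, then $c$ is tame by Theorem~\ref{thm:tame}. If $A_c\cong\Z$, then $A_c$ commutes with $H$ and is central in $N(A_c)$. It is then central in the $\cB$--parabolic subgroup $N$, so again $c$ is tame.

Maximality now gives $N(A_c)=N$, and (R2) gives $|C|\leq 1$. If $C=\{c\}$, then $P\leq N(A_c)=N$. If $C=\emptyset$, then $P$ is finite and $P\leq N$ by Lemma~\ref{lem:centraliser}.

\smallskip
{\bf Step 2.} \emph{The group $H$ centralises $A_K$, and $H\cap A_K=1$.}

\smallskip
We have $P=H\times M$ with $M:=P\cap L_w^{\cB}$. Suppose that $H$ does not centralise $A_{K'}$ for some factor $K'$ of $K$; then $|K'|\geq 2$. The projections of $H$ and $M$ to $A_{K'}$ commute and generate it. They are not both non-abelian. Otherwise the absolutely irreducible reflection representation would be a tensor product of two representations of dimension $\geq 2$, and a reflection is never a tensor product of two such matrices. So one of the projections is central, and it must be that of $M$.

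Hence no generator in $K'$ lies in $M$. By Lemma~\ref{lem:centraliser}, the vertex groups of all neighbours of $K'$ lie in $N$. The nontrivial subgroup $[H,A_{K'}]\leq H\cap A_{K'}$ is normal in $H$, and so in $N$. Its closure is $A_{K'}$ by Corollary~\ref{cor:parabolic}(5). Thus $N$ normalises $A_{K'}$, and all neighbours of $K'$ lie in $K'\cup K'^\perp$. This contradicts (R3).

So $H$ projects into the centre of $A_K$, which is an elementary abelian $2$--group. A nontrivial element of $H\cap A_K$ would be a central involution of $H$ that survives in some homomorphism $H\to\Z/2\Z$. It would generate a direct factor, against (R1).

\smallskip
{\bf Step 3.} \emph{After a transvection of $\cA$, we have $A_c=H$.}

\smallskip
By Step~2 we have $C=\{c\}$, and the projection $H\to A_c$ is injective. It is the identity on the finite-index subgroup $H\cap A_c$, so $[H:H\cap A_c]\leq[A_c:H\cap A_c]$.

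Steps~1 and~2 apply equally to $c$. The thick factor of the $\cB$--closure of $A_c$ has normaliser $N=B_{\st(w)}$. By Corollary~\ref{cor:parabolic}(1) it is a vertex group, and by (R2) it equals $H$. This gives the opposite inequality between the indices, so the projection $H\to A_c$ is bijective.

Thus $H$ is the graph of a homomorphism $z\colon A_c\to A_K$. The group $L_c^{\cA}$ normalises $H$ and centralises $A_c$, so it centralises the image of $z$. The corresponding transvection (T1) takes $A_c$ to $H$. It changes no link subgroup: for a thick neighbour $v$ of $c$, the image of $z$ lies in $N(A_v)\cap\ker r_v^{\cA}=L_v^{\cA}$.

\smallskip
{\bf Step 4.} \emph{After a transvection of $\cB$, we also have $L_c^{\cA}=L_w^{\cB}$.}

\smallskip
Now $N=H\times L_c^{\cA}=H\times L_w^{\cB}$, so $r_c^{\cA}$ restricts to a homomorphism $f\colon L_w^{\cB}\to Z(H)$. If $f$ is nontrivial on $B_v$, then Lemma~\ref{lem:centraliser} puts the groups of all neighbours of $v$ in $N$, so $\st(v)\sq\st(w)$. Hence $b\mapsto b\,f(b)^{-1}$ is a transvection (T2), and it takes $L_w^{\cB}$ to $L_c^{\cA}$.

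This transvection fixes the previously matched vertex groups, since $r_c^{\cA}$ kills them. It preserves every other link subgroup, since a thick vertex $\neq w$ adjacent to a modified vertex is adjacent to $w$.
\end{proof}

\subsection{Cyclic vertices}

By repeating Proposition~\ref{prop:match}, we can assume that no unmatched vertex is tame. By Theorem~\ref{thm:tame}, all unmatched vertex groups are then infinite cyclic, and we identify these vertices with generators. The use of exponent sums in the next lemma goes back to Laurence \cite{Lau}.

\begin{lem}\label{lem:links}
There is a bijection between the unmatched vertices of $\cA$ and those of $\cB$ under which link subgroups correspond up to conjugacy.
\end{lem}
\begin{proof}
Let $y$ be an unmatched vertex of $\cA$. Let $T$ be the Bass--Serre tree of the HNN splitting of $\Pi$ over $L_y^{\cA}$ with stable letter $y$. Thin and matched vertex groups of $\cB$ are elliptic in $T$. We claim that, if a vertex $x$ of $\cB$ is loxodromic, then $L_x^{\cB}$ is conjugate into $L_y^{\cA}$.

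If all neighbours of $x$ are elliptic, they fix its axis and the claim holds. Otherwise, some unmatched neighbour $v$ is loxodromic with the same axis. Then an element $v^ax^b$ with $a,b\neq 0$ fixes an edge, and so commutes with a conjugate $y'$ of $y$. By Lemma~\ref{lem:centraliser}, $y'$ commutes with $x$, so these two elements have the same axis. The stabiliser of the axis of $y'$ is $C(y')$. Therefore $y'$ is central in the $\cB$--parabolic subgroup $C(x)$, and $y$ is tame. This contradiction proves the claim.

The exponent sums of the unmatched vertices of $\cA$ define an epimorphism from $\Pi$ to a free abelian group, which kills all thin and matched vertex groups of $\cB$. The same holds with the bases swapped. So the two sets of unmatched vertices have the same size, and the matrix of exponent sums is invertible. A nonzero term of its determinant gives a bijection $x\mapsto y$ with $x$ loxodromic in the tree of $y$, and hence with $L_x^{\cB}$ conjugate into $L_y^{\cA}$. There is a similar bijection in the other direction. Following the cycles of their composition and using Corollary~\ref{cor:parabolic}(2), we see that all these inclusions are equalities.
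\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We have reached the following situation:
\begin{itemize}
\item[$(*)$] all unmatched vertex groups are infinite cyclic, and the conclusion of Lemma~\ref{lem:links} holds.
\end{itemize}
In particular, all link subgroups of either basis are parabolic for both. Using only $(*)$, we will match further vertices while preserving $(*)$ and the existing matches. Iterating this proves the theorem.

Let $L$ be minimal, up to conjugacy, among the link subgroups of unmatched vertices. Let $X$ and $X'$ be the sets of unmatched vertices of $\cB$ and $\cA$, respectively, whose link subgroup is conjugate to $L$. We have $|X|=|X'|$.

Let $\Gamma$ be the diagram of $\cB$, pick $x_0\in X$ and set $J:=\lk(x_0)$. Twist $\cB$ so that $\Gamma\sm J$ has as many connected components as possible. Then every $x\in X$ has link $J$. Indeed, the retractions show that no two vertices of $X$ are adjacent, and that $L_x$ and $B_J$ are conjugate within $B_{\Gamma\sm\{x\}}$. So we can slide $x$ until its link is $J$, and this would create a new component if $\lk(x)\neq J$.

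Normalise $\cA$ in the same way, and conjugate so that all vertices of $X$ and $X'$ have link subgroup $L$. Let $S$ be the star tree of $\cA$ and $X'$.

\smallskip
{\bf Claim.} \emph{For every block $\Theta$ of $\cB$, the normaliser of $L$ in $B_\Theta$ is elliptic in $S$.}

\smallskip\noindent
\emph{Proof of claim.} We first check that the vertex groups of $\Theta$ are elliptic. This is clear for thin and matched vertices. Suppose that an unmatched vertex $x$ is loxodromic. If some $\ell\in L_x^{\cB}$ translated its axis nontrivially, an element $\ell^ax^b$ with $b\neq 0$ would fix an edge. Edge stabilisers are $\cB$--parabolic, so $x$ would fix that edge by Lemma~\ref{lem:centraliser}. Hence $L_x^{\cB}$ fixes the axis and is conjugate into $L$. By minimality $x\in X$, so $x\notin\Theta$.

Now suppose that the claim fails, and apply Proposition~\ref{prop:visual} to $J\sq\Theta$ and $S$. The normaliser of $B_J$ in $B_\Theta$ acts without fixed points on the subtree of $B_\Theta F$ fixed by $B_J$. All edge stabilisers there equal $B_J$, so some element is loxodromic. An edge of its axis determines a nontrivial splitting
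\[ B_\Theta=B_{\Theta'}\ast_{B_E}B_{\Theta''}, \qquad \Theta=\Theta'\cup\Theta'',\quad E=\Theta'\cap\Theta'',\quad J\sq\Theta', \]
in which $B_E$ is conjugate to $B_J$. In the Bass--Serre tree of this splitting, $B_J$ fixes an edge and the vertex of $B_{\Theta'}$, so it fixes an edge at that vertex. Thus $B_E$ and $B_J$ are conjugate within $B_{\Theta'}$.

Slide $\Theta''\sm E$ along a ribbon of $\Theta'$ from $E$ to $J$. Since $|\Theta'|>|E|=|J|$, this disconnects $\Theta\sm J$. The other components of $\Gamma\sm J$ are unaffected, so we contradict maximality.\hfill$\blacksquare$

\smallskip
The claim also holds with the bases swapped. So the two actions of $N(L)/L$, on the subtrees fixed by $L$ in the two star trees, have the same nontrivial vertex stabilisers. Identify $N(L)/L$ with the group $D=F(X)\ast D_1\ast\dots\ast D_m$ defined by $\cB$. We obtain an automorphism of $D$ that restricts to a conjugation on each $D_j$ and takes $X$ bijectively to the image of $X'$.

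This automorphism comes from a configuration. Each $\xi_x$ lies in $yL$ for some $y\in X'$, so it acts on $L$ by an inner automorphism. It centralises all factors outside $J_0$, so the configuration is closed. The associated regluing replaces $x$ by an element $yz$ with $z\in Z(L)$. A transvection (T1) then replaces it by $y$. All vertices of $X$ and $X'$ are now matched.

Finally, these transvections change no link subgroup. Indeed, for a thick vertex $v\in J$, the subgroup $L_v^{\cB}$ is $\cA$--parabolic and contains $yz$, so it contains $y$ and $z$ by Lemma~\ref{lem:centraliser}. Together with Sections~\ref{sub:slides} and~\ref{sub:regluing}, this shows that $(*)$ and the earlier matches are preserved.
\end{proof}

\section{Substitution}\label{sec:substitution}

In this section, all diagrams have the same set $U$ of thick vertices, with the same groups $G_u$. They need not be reduced.

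An isomorphism $\varphi\colon\Pi(\Gamma)\to\Pi(\Lambda)$ is \emph{pure} if, for each $u\in U$, it restricts on $G_u$ to conjugation by some element $g_u$, and $r_u\varphi$ kills $L_u$. By Corollary~\ref{cor:parabolic}(4), the latter condition says that $\varphi(L_u)=g_uL_ug_u^{-1}$. Thus two aligned bases give a pure isomorphism once matched vertex groups are suitably identified.

A pure isomorphism is \emph{skeletal} if it takes the subgroup generated by the thin vertices of $\Gamma$ onto that of $\Lambda$, and all $g_u$ can be chosen in the latter. It is \emph{elementary} if it is induced by a twist, or is an inner automorphism, or is inner on one thick vertex group and the identity on all other vertex groups.

\begin{prop}\label{prop:skeletal}
Every pure isomorphism is a composition of elementary isomorphisms and one skeletal isomorphism. The group of skeletal automorphisms is a retract of the group of pure automorphisms.
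\end{prop}
\begin{proof}
For $V\sq U$, let $\rho_V$ be the endomorphism that kills the vertex groups in $V$ and fixes the others. Given a pure isomorphism $\varphi$, define $b_V(\varphi)$ to be $\rho_V\varphi$ on thin vertex groups, and conjugation by $\rho_V(g_u)$ on each $G_u$. This does not depend on the choice of the $g_u$.

When $V=\{u\}$, we write $b_u$ and $\rho_u$. The map $b_u(\varphi)$ agrees with $\rho_u\varphi$ on $G_{\Gamma\sm\{u\}}$, and so takes $L_u$ to $\rho_u(g_u)L_u\rho_u(g_u)^{-1}$. By \eqref{eq:amalgam} it is a homomorphism. Pure isomorphisms preserve $\ker\rho_u$, so $b_u$ respects composition. It follows that $b_u(\varphi)$ is an isomorphism, and it is clearly pure. In general, $b_V$ is the composition of the $b_u$ with $u\in V$, in any order. Each $b_V$ takes elementary isomorphisms to elementary ones, and $b_U$ retracts pure isomorphisms onto skeletal ones. This proves the second assertion.

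We now show that, for each $u\in U$, we can write
\begin{equation}\label{eq:factor}
\varphi=e\circ b_u(\psi)\circ e',
\end{equation}
with $\psi$ pure and $e,e'$ products of elementary isomorphisms. Let $\cA$ be the standard basis of $\Pi(\Lambda)$, and $\cB$ the image under $\varphi$ of that of $\Pi(\Gamma)$. It suffices to twist and conjugate $\cB$ until $B_u=A_u$ and $B_{\Gamma\sm\{u\}}=A_{\Lambda\sm\{u\}}$. The resulting isomorphism $\psi$ then differs from $b_u(\psi)$ only by an inner automorphism of $G_u$.

If $A_u$ is normal, these equalities already hold. Otherwise the tree $T_u$ of $\cA$ is minimal, all vertex groups of $\cB$ are elliptic in it, and its edge stabilisers are conjugate to $L_u^{\cB}$. Apply Proposition~\ref{prop:visual} with $\Theta=\Gamma$ and $J=\emptyset$. The subtree $F$ is a single edge. The group $B_u$ fixes one endpoint, whose stabiliser is therefore $B_u\times L_u^{\cB}$. The edge has stabiliser $L_u^{\cB}$, and so the other endpoint has stabiliser $B_{\Gamma\sm\{u\}}$. Conjugating $F$ to the base edge gives \eqref{eq:factor}.

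If $\varphi=b_V(\varphi)$, applying $b_V$ to \eqref{eq:factor} gives $\varphi=b_V(e)\circ b_{V\cup\{u\}}(\psi)\circ b_V(e')$. The first assertion follows by enlarging $V$ one vertex at a time, starting from $V=\emptyset$.
\end{proof}

A skeletal isomorphism is specified by data that do not involve the thick vertex groups: an isomorphism of the thin subgroups, and the elements $g_u$.

\begin{lem}\label{lem:independent}
If such data define a skeletal isomorphism for one choice of nontrivial groups $(G_u)_{u\in U}$, they do so for every other choice $(G'_u)_{u\in U}$.
\end{lem}
\begin{proof}
Composition of data does not involve the thick vertex groups, so it suffices to show that we obtain a homomorphism, and to apply this also to the inverse.

Let $g$ lie in the thin subgroup. It commutes with $G_u$ exactly when it lies in the subgroup generated by the thin vertices of $\lk(u)$. This does not depend on $G_u$.

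Next, suppose that $gG_vg^{-1}$ commutes with $G_u$, where $v\neq u$. Pass to the periagroup whose thick vertex groups are the products $G\times G'$. There, $gG_vg^{-1}$ lies in the link subgroup of $u$ by Lemma~\ref{lem:centraliser} and Corollary~\ref{cor:parabolic}(4). Hence so does its closure $g(G_v\times G'_v)g^{-1}$. Projecting, we see that $gG'_vg^{-1}$ commutes with $G'_u$. This accounts for all relations involving thick vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The effect of a twist on a diagram does not depend on the thick vertex groups. So, by Proposition~\ref{prop:skeletal} and Lemma~\ref{lem:independent}, neither does the existence of a pure isomorphism $\Pi(\Gamma)\to\Pi(\Lambda)$. It remains to show that, when $G_u=\Delta_{p_u}$ for all $u$, any isomorphism $\varphi\colon\Pi(\Gamma)\to\Pi(\Lambda)$ can be replaced by a pure one.

Fix $u$, and let $G_u^+$ be the index--$2$ subgroup of $G_u$ generated by the elements of order $p_u$. The group $G_u$ fixes a point in every tree on which it acts, as any two of its three generators span a finite group. So Lemma~\ref{lem:elliptic} applies to $\varphi(G_u)$. By the choice of the primes, the only factor of its closure containing elements of order $p_u$ is a conjugate of $G_u$. Thus $\varphi(G_u^+)$ is conjugate into $G_u^+$. The same holds for $\varphi^{-1}$, and an element conjugating $G_u^+$ into itself normalises $G_u$. So $\varphi(G_u^+)$ is conjugate to $G_u^+$.

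The normaliser of $G_u^+$ is $G_u\times L_u$ and its centraliser is $L_u$. Hence, up to conjugacy, $\varphi$ takes $L_u$ to $L_u$, and takes $G_u$ to the graph of a homomorphism $G_u\to Z(L_u)$. A transvection (T1) corrects the latter. It fixes all subgroups $G_v^+$ pointwise, and so preserves all link subgroups. Doing this for each $u$ and composing with automorphisms of the $G_u$, we obtain a pure isomorphism.
\end{proof}

\appendix

\section{Reduced diagrams and automorphisms}\label{app}

\subsection{Existence of reduced diagrams}

\begin{prop}\label{prop:reduced}
Suppose that the vertex groups of $\Gamma$ are finitely generated, and that the ranks of their free abelian subgroups are bounded. Then $\Pi(\Gamma)$ has a reduced basis, whose vertex groups are direct products of finite groups and subgroups of the original ones. It is computable if the vertex groups of $\Gamma$ are finite or nilpotent.
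\end{prop}
\begin{proof}
A thick vertex can be replaced by any diagram of its group, joining all new vertices to its neighbours by edges labelled $2$. To achieve (R1), it thus suffices to treat a single vertex group $G$. We induct on $c(G):=\operatorname{rank}(G)+\dim H_1(G;\mathbb F_2)$.

Write $G=G_0\times P_1\times\dots\times P_k\times(\Z/2\Z)^l$, where the $P_i$ are periagroups of irreducible non-spherical diagrams and $k+l$ is maximal. The maximum exists, since $G$ is finitely generated and each $P_i$ contains $\Z$. Then $G_0$ is trivial or satisfies (R1). Let $G_u$ be a thick vertex group of some $P_i$. Then $G$ surjects onto $G_u\times\Z/2\Z$ if $P_i$ has a thin vertex, and onto a nontrivial free product $G_u\ast G_v$ otherwise. Using Grushko's theorem, we get $c(G_u)<c(G)$ in both cases, so induction applies.

Next, let $K$ violate (R3). Write the finite group it generates as $G_0\times(\Z/2\Z)^l$ with $l$ maximal. Replace $K$ by $l$ thin vertices and one thick vertex, all commuting with each other and with $K^\perp$. This reduces the number of labels $>2$, so eventually (R3) holds.

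Finally, merge thick vertices with equal stars into a single vertex carrying the direct product. This preserves (R3). It also preserves (R1), by Lemma~\ref{lem:indecomposable} and because a group has a direct factor of order $2$ exactly when some central involution survives in $H_1(\,\cdot\,;\mathbb F_2)$.

For finite or nilpotent groups we have $k=0$, and the last criterion makes each step effective.
\end{proof}

\subsection{Automorphism groups}

As in the Coxeter case \cite[Appendix~A]{Fio}, finite generation follows from the fact that our moves pass through only finitely many presentations.

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Consider the finitely many diagrams that have the same vertex set as $\Gamma$, with labels and vertex groups among those of $\Gamma$. To their periagroups, add the amalgams over $L$ described by the configurations of Section~\ref{sub:regluing}. Each such amalgam depends only on the image of the configuration under $\theta$, so we obtain a finite collection of groups.

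By Theorem~\ref{thm:one} and Proposition~\ref{prop:skeletal}, every automorphism of $\Pi(\Gamma)$ is a composition of isomorphisms between these groups of the following kinds and their inverses. Each kind is generated by finitely many isomorphisms.
\begin{itemize}
\item Elementary isomorphisms, because the vertex groups are finitely generated.
\item Isomorphisms taking vertex groups to vertex groups, because the groups $\Aut(G_u)$ are finitely generated.
\item Transvections. Those of a given type at a given vertex form a subgroup of the group of homomorphisms from a finitely generated group to $Z(G_u)$ or $Z(L_u)$. These centres are finitely generated, by hypothesis and Lemma~\ref{lem:indecomposable}.
\item The operations on configurations, and the multiplications by the elements $k_x$ of a finite group. Here each $D_j$ is finitely generated, being a vertex group of the finitely generated groupoid of ribbons of $\Gamma_j$.
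\item Skeletal isomorphisms. It suffices to consider skeletal automorphisms of one diagram. By Lemma~\ref{lem:independent}, we can take all thick vertex groups to have order $2$, so that we have a Coxeter group $W$. Pure automorphisms have finite index in $\Aut(W)$, as $W$ has finitely many conjugacy classes of involutions and finitely many homomorphisms to $\Z/2\Z$. The group $\Aut(W)$ is finitely generated by \cite{Fio}. Hence so is the group of pure automorphisms, and so is its retract of skeletal ones.
\end{itemize}
Thus $\Aut(\Pi(\Gamma))$ is a vertex group of a finitely generated groupoid, and so it is finitely generated.

If the vertex groups of an arbitrary diagram are virtually polycyclic, so are those of the reduced basis given by Proposition~\ref{prop:reduced}. Their centres are finitely generated, and so are their automorphism groups \cite{BG}.
\end{proof}

\end{document}
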